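\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\RQ}{\mathsf{ReqDecl}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\up}{\operatorname{top}}

\title{Strategyproof and Approximately Maxmin Fair Share Allocation\\ of Goods under Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized algorithm for allocating $m$ indivisible goods to $n$ agents with arbitrary monotone subadditive valuations. It uses no payments and is strategyproof in expectation. In every outcome, each agent receives an $\Omega(1/(\log^2 n\cdot\min\{n,\log m\}))$ fraction of her maxmin share (MMS). Comparable guarantees were known for additive valuations. For subadditive valuations, and even for XOS valuations, the only earlier guarantee we know of is the trivial $1/(m-n+1)$. The algorithm extends an idea of Aziz, Li and Wu: make random offers, and let each agent decline a fixed amount of them.
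\end{abstract}

\section{Introduction}

The maxmin share of \citet{Bud11} is a standard fairness benchmark for indivisible goods. It is the value an agent can secure by splitting the goods into $n$ bundles and taking the worst one. When valuations are private, a guarantee of this kind is meaningful only if the agents are willing to report them honestly.

Determinism is a serious obstacle. For two additive agents, a deterministic strategyproof algorithm that allocates all goods cannot guarantee more than $1/\lfloor m/2\rfloor$ of the MMS \citep{ABCM17}. \citet{BEF22} therefore asked what can be guaranteed \emph{in every outcome} by a randomized algorithm that is strategyproof in expectation. For additive valuations the guarantee has risen from $1/n$ \citep{BT25} to $\Omega(1/\log n)$ \citep{BFM26} and then to $1/6$ \citep{MTW26}.

All three results depend on additivity in the same way. An additive agent cares only about the probability with which she gets each good. One can thus fix a strategyproof fractional allocation, and then use the reports freely to round it. A non-additive agent cares about the whole distribution of her bundle, so she can manipulate the rounding. This paper addresses the resulting question.
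\emph{Can an algorithm that is strategyproof in expectation guarantee, in every outcome, a polylogarithmic approximation of the maxmin share for all subadditive valuations?}

\subsection{Our results}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
 & Without incentives & Strategyproof, earlier & Strategyproof, this paper\\ \hline
Additive & constant & $1/6$ & \\ \hline
XOS & constant & $1/(m-n+1)$ & $\Omega(1/(\log^2 n\log m))$\\ \hline
Subadditive & $\Omega(1/\log\log n)$ & $1/(m-n+1)$ & $\Omega(1/(\log^2 n\log m))$\\ \hline
\end{tabular}
\caption{Fractions of the MMS guaranteed in every outcome. The bound $1/(m-n+1)$ is obtained by letting each agent pick one good in turn. In the last column, $\log m$ can be replaced by $\min\{n,\log m\}$.}
\label{tab}
\end{table}

We answer the question affirmatively (Theorem~\ref{thm:main} and Table~\ref{tab}). For any fixed number of agents the guarantee is a constant, independent of $m$.

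Our starting point is the work of \citet{ALW19} on additive chores. Their algorithm $\mathsf{RandDecl}$ assigns chores at random and lets each agent decline a fixed number of them. An agent's best use of this quota is to reject what is truly worst for her, so a single device yields both fairness and strategyproofness. We apply the device to random \emph{sets} of goods, and combine it with sequential picking, the other tool of that paper. Three further steps are needed.

First, a random bundle can be almost worthless to a subadditive agent, so we let her request bundles inside a random pool of goods. Her budget is priced so that \emph{every} request she makes is valuable, although she maximizes only her expected value.

Second, the other agents must be able to veto offers that would ruin them. Vetoes apply to pools and never to requests, so they do not change what an agent requests from a given pool.

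Third, we define each agent's lottery separately, as her favourite from a menu that she cannot influence. We then prove by duality that these $n$ lotteries are \emph{exactly} the marginals of one distribution over allocations.

We do not obtain a constant factor for all $n$, which for subadditive valuations is open even without incentives \citep{LS26}. Our algorithm may leave goods unallocated, it does not run in polynomial time, and its constants are large.

\subsection{Related Work}

The closest results are the additive ones cited above. In particular, \citet{BFM26} also begin by letting each agent pick one good, and then give the $i$-th agent from the end a share proportional to $1/i$ of the rest. We borrow these harmonic shares. \citet{BF26} show that strategyproofness in expectation rules out guarantees above $2/3$ for two agents and above $9/10$ for more agents, even for additive valuations and with free disposal. \citet{LTWZ26} study additive chores. Beyond additivity, strategyproof algorithms are known for the special class of matroid rank functions \citep{BEF21}.

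Without incentives, \citet{GHSSY18} obtained $1/5$ for XOS and $\Omega(1/\log m)$ for subadditive valuations. The latter bound has been improved to $\Omega(1/\log\log n)$ \citep{SS25,Fei25}. \citet{Fei26} studies lotteries with both ex-ante and ex-post guarantees for subadditive valuations.

Two of our techniques come from auction design. Giving an agent each requested good independently with a small fixed probability, so that her lottery does not depend on her competitors, is due to \citet{DFK10}. Proving by duality that a lottery exists goes back to \citet{CV02} and \citet{LS11}. Those works preserve expected values under assumptions or scalings that allow an agent to end up empty-handed, which we must never do.

\section{Model and Preliminaries}

There is a set $N=\{1,\dots,n\}$ of $n\ge2$ agents and a set $M$ of $m$ goods. Each valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ is monotone, has $v_i(\emptyset)=0$, and is \emph{subadditive}: $v_i(S\cup T)\le v_i(S)+v_i(T)$. This class contains the submodular valuations and the XOS valuations (maxima of additive ones). An \emph{allocation} is a tuple of $n$ pairwise disjoint bundles. Logarithms are to base $2$.

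\paragraph{MMS fairness.}
The maxmin share of agent $i$ is
\[
\MMS_i=\max_{(B_1,\dots,B_n)}\ \min_{\ell}\ v_i(B_\ell),
\]
where the maximum is over partitions of $M$. All shares are zero if $m<n$, so we assume $m\ge n$. By adding dummy goods that change no value, we may further assume $m\ge 2n$.

\paragraph{Models.}
An algorithm maps the reported valuations to a distribution over allocations. It is \emph{strategyproof (SP) in expectation} if, whatever the others report, each agent maximizes her expected value by reporting her true valuation. It is \emph{$\alpha$-MMS ex post} if, at every profile, every allocation in its support gives every agent $i$ value at least $\alpha\MMS_i$.

\paragraph{Random sets.}
For $X\subseteq M$, let $X(x)$ be the random subset that contains each good of $X$ independently with probability $x$. To break ties, we attach to random sets independent tags that are uniform in $[0,1]$. For a random variable $Z$ we can then speak of its \emph{best half}, an event of probability $1/2$ on which $Z$ is at least as large as anywhere else. Let $\up(Z)$ be the mean of $Z$ on this event. It is the maximum of $\E[Z\mid\mathcal E]$ over events $\mathcal E$ of probability $1/2$. Hence $\up$ is monotone and subadditive, and $\E Z\le\up(Z)\le2\E Z$ for $Z\ge0$.

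We record two standard lemmas. The use of Talagrand's inequality for subadditive functions follows \citet{Sch03}.

\begin{lemma}\label{lem:sample}
Let $v$ be monotone and subadditive, with $v(g)\le a$ for all $g\in X$.
\begin{enumerate}
\item[(a)] $\E\,v(X(1/r))\ge v(X)/r$ for every integer $r\ge1$.
\item[(b)] If $\Pr[v(X(x))\le z]\ge q>0$, then $\E\,v(X(x))\le 2z+(2\log(1/q)+2)\,a$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), split $X$ uniformly at random into $r$ parts and use subadditivity.

For (b), let $\mathcal A=\{R\subseteq X:v(R)\le z\}$. Let $d(R)$ be the minimum, over $R_1,R_2\in\mathcal A$, of the number of goods on which $R$ differs from both $R_1$ and $R_2$. \citet[Theorem 3.1.1]{Tal95} shows that under any product measure $\Pr[d\ge t]\le 2^{-t}/\Pr[\mathcal A]^2$. Thus $\E d\le\sum_{t\ge1}\min\{1,2^{-t}/q^2\}\le2\log(1/q)+2$. Finally, $R$ is covered by $R_1$, $R_2$ and $d(R)$ further goods, so $v(R)\le2z+a\,d(R)$.
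\end{proof}

\begin{lemma}\label{lem:bins}
Place each good of a set independently into at most one of the bins $P_1,\dots,P_r$, choosing $P_\ell$ with probability $x_\ell$.
\begin{enumerate}
\item[(a)] If $\phi_1,\dots,\phi_r\ge0$ are all nondecreasing or all nonincreasing, then $\E\prod_\ell\phi_\ell(P_\ell)\le\prod_\ell\E\,\phi_\ell(P_\ell)$. Consequently, if each bin has an increasing property attached to it, the number of bins with their property obeys Hoeffding's bound in both tails.
\item[(b)] If $x_1,x_2\le x<1$ and $\phi_1,\phi_2$ take values in $[0,1]$, with $b_\ell=\E\,\phi_\ell(P_\ell)$, then
\[\E[\phi_1(P_1)\phi_2(P_2)]\le b_1b_2+\frac{x}{1-x}\sqrt{b_1b_2}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the negative association of balls in bins \citep{DR98}.

For (b), the indicators of $g\in P_1$ and $g\in P_2$ have correlation $-\kappa$, where $\kappa=\sqrt{x_1x_2/((1-x_1)(1-x_2))}\le x/(1-x)$. Expand each $\phi_\ell$ in the orthonormal basis formed by products of the standardized indicators. The covariance equals $\sum_{S\neq\emptyset}(-\kappa)^{|S|}\hat\phi_1(S)\hat\phi_2(S)$. By Cauchy--Schwarz and $\E\phi_\ell^2\le b_\ell$, this is at most $\kappa\sqrt{b_1b_2}$.
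\end{proof}

\section{Subadditive Valuations: A Randomized Algorithm}

We first explain why random offers and declines are not enough by themselves.

\begin{example}
Split $M$ into blocks $B_1,\dots,B_n$ of $n^3$ goods each, and let $v(S)=\max_\ell|S\cap B_\ell|$. This valuation is XOS and its MMS is $n^3$. A random bundle $M(x)$ with $x=O(1/n)$ has expected value $O(n^2)$. Declining a constant fraction of such bundles raises the expectation by only a constant factor.
\end{example}

The agent must therefore have a say in which goods are sampled for her.

\begin{theorem}\label{thm:main}
For monotone subadditive valuations, there is an algorithm that is SP in expectation and $\alpha$-MMS ex post, where
\[\alpha=\Omega\!\left(\frac{1}{\log^2n\cdot\min\{n,\log m\}}\right).\]
\end{theorem}

Fix $\beta=10^{-5}$, $\delta=\beta/4$ and a sufficiently large absolute constant $C$. Set
\[
k=\lceil C\log n\rceil,\qquad \rho=\frac1{4k},\qquad L=\min\{n,\lceil C\log m\rceil\},\qquad h=\lceil\log n\rceil+1.
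\]
Each \emph{level} $s\in\{0,\dots,h\}$ has a sampling rate $y_s=2^{-s}/L$ and a cost $w_s=(2+2/h)^{-s}$. Note that
\begin{equation}\label{eq:cost}
2^{-s}\le e\,w_s\qquad\text{and}\qquad w_h\le \frac1{2n}.
\end{equation}

\paragraph{$\RQ$.} The algorithm has four phases. All choices in it are made according to the reported valuations.

\emph{Phase 1: fallback goods.} For $i=n,n-1,\dots,1$, agent $i$ picks her most valuable remaining good $g_i$, with ties broken by index. Let $a_i=v_i(g_i)$. For each $i$ we also simulate an \emph{auxiliary run}, in which agents $n,\dots,i+1$ pick one good each, agent $i$ is skipped, and agents $i-1,\dots,1$ pick two goods each. Let $M_i$ be the set of goods left at the end of this run.

\emph{Phase 2: requests.} Consider any set $P\subseteq M$, called a \emph{pool}. A \emph{request} of agent $i$ is a pair $(s,T)$, where $s$ is a level and $T\subseteq P\cap M_i$. It produces a \emph{sample} $R=T(y_s)$. The agent keeps the best half of the samples, as measured by $\max\{a_i,v_i(R)\}$, and declines the rest. The request is thus worth
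\[
F_i(s,T)=\up\big(\max\{a_i,v_i(T(y_s))\}\big).
\]
A \emph{plan} is a distribution over requests such that
\begin{equation}\label{eq:budget}
\E\big[w_s\cdot\mathbf 1[g\in T]\big]\le 1/i\qquad\text{for every good }g.
\end{equation}
Let $W_i(P)$ be the maximum of $\E F_i(s,T)$ over plans, and fix an optimal plan for each $P$. The function $W_i$ is nondecreasing. It depends on the other agents only through $g_i$ and $M_i$.

\emph{Phase 3: offers.} An \emph{offer} consists of a density $x$, uniform in $\{\rho,2\rho\}$, and a pool $P=M(x)$.

\begin{definition}\label{def:adm}
A pool $P$ is \emph{inadmissible} for agent $i$ if there are an agent $j\ne i$, a number $\tau$, and a possible report of agent $i$ (the other reports being fixed) under which
\[
\Pr[W_j(M(\rho))\ge\tau]\ge\tfrac12\qquad\text{and}\qquad\Pr\big[W_j((M\setminus P)(2\rho))\ge\tau\big]<\tfrac18 .
\]
\end{definition}

Agent $i$ orders the offers with admissible pools by decreasing $W_i(P)$. She breaks ties in favour of density $2\rho$, and then by tag. She keeps an initial segment of total probability $3/4$ and declines all other offers. This is possible by Lemma~\ref{lem:adm} below.

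\emph{Phase 4: allocation.} A \emph{trial} of agent $i$ consists of an offer, a request drawn from her plan for its pool, and a sample for that request. Let $\nu_i$ be its distribution. The trial is \emph{kept} if both its offer and its sample are kept, which has probability $3/8$. Let $D_i$ be $\nu_i$ conditioned on being kept. Draw pairwise disjoint sets $R_1,\dots,R_n$ such that each $R_i$ is distributed as the sample in $D_i$. This is possible by Lemma~\ref{lem:joint} below. Agent $i$ receives $R_i$ if $v_i(R_i)>a_i$, and $\{g_i\}$ otherwise.

\medskip
We begin the analysis with the properties of Phase 1. Part (a) shows that the output is an allocation.

\begin{lemma}\label{lem:pick}
For every agent $i$ the following hold.
\begin{enumerate}
\item[(a)] $g_j\notin M_i$ for all $j\ne i$, and $v_i(g)\le a_i$ for all $g\in M_i$.
\item[(b)] Let $j\ne i$. As the report of $i$ varies, $g_j$ takes at most two values, and any two of the resulting sets $M_j$ differ in at most four goods.
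\item[(c)] $M_i$ contains $\lceil i/2\rceil$ disjoint sets, each worth at least $\MMS_i-3a_i$ to agent $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $j>i$, the good $g_j$ is also picked in the auxiliary run of $i$. For $j<i$, we show by downward induction that $g_j$ has been picked in that run by the end of $j$'s turn. Before her turn, every good taken in the real run, except possibly $g_i$, has been taken in the auxiliary run. So one of her two auxiliary picks is still available in the real run. Her real pick is at least as high in her order. It is therefore one of these two goods, or a good taken earlier in the auxiliary run. The second claim holds because all of $M_i$ is available at $i$'s real turn.

(b) If $j>i$, then $g_j$ does not depend on $i$'s report. If $j<i$, compare the real run with the run in which $i$ is skipped and everyone else picks one good. From $i$'s turn onwards, the real remainder equals the other remainder minus one good. Hence $g_j$ is one of $j$'s two favourite goods in a set that does not depend on $i$'s report.

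Now compare the auxiliary runs of $j$ under two reports of $i$. Just after $i$'s turn the remainders differ in at most four goods. A later pick cannot increase this number. Indeed, if the picks in the two runs differ, the preferred one is absent from the other remainder. Removing it lowers the difference by one, and removing the other pick raises it by at most one.

(c) Take an MMS partition of agent $i$. At least $i$ of its bundles contain none of $g_n,\dots,g_{i+1}$; choose $i$ of them. The rest of the auxiliary run removes $2(i-1)$ goods, each worth at most $a_i$. Fewer than $i/2$ of the chosen bundles lose four or more goods. Subadditivity gives the bound for the others.
\end{proof}

Next we show that vetoes are rare. The statement covers densities far above $2\rho$, and we will need this slack.

\begin{lemma}\label{lem:adm}
If $P$ contains each good independently with probability at most $1/2$, then $P$ is inadmissible for $i$ with probability at most $\delta$.
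\end{lemma}
\begin{proof}
Inadmissibility is an increasing property, so we may take $P=M(1/2)$. Fix $j\ne i$ and one of the two possible values of $g_j$. Fix a report of $i$ that produces this value, and let $W$ be the resulting function $W_j$. By Lemma~\ref{lem:pick}(b), under any other report producing the same $g_j$, the function $W_j$ agrees with $W$ on all pools that avoid some four goods.

Let $\tau^*$ be the largest number with $\Pr[W(M(\rho))\ge\tau^*]\ge0.45$. Suppose that $P$ is inadmissible because of $j$, one of these reports, and a number $\tau$. Then $\Pr[W(M(\rho))\ge\tau]\ge\frac12-4\rho\ge0.45$, so $\tau\le\tau^*$. It follows that
\begin{equation}\label{eq:harm}
\Pr\big[W((M\setminus P)(2\rho))\ge\tau^*\big]\le\tfrac18+8\rho\le0.15 .
\end{equation}

Throw the goods outside $P$ independently and uniformly into $2k$ bins. Let $\phi$ be the fraction of bins on which $W$ is at least $\tau^*$. Given $P$, each bin is distributed as $(M\setminus P)(2\rho)$. So if $P$ satisfies \eqref{eq:harm}, Markov's inequality gives $\phi\le0.3$ with conditional probability at least $1/2$. Without conditioning, each bin is distributed as $M(\rho)$, so $\E\phi\ge0.45$. Lemma~\ref{lem:bins}(a) then gives $\Pr[\phi\le0.3]\le e^{-0.09k}$.

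Hence \eqref{eq:harm} holds with probability at most $2e^{-0.09k}$. Summing over $j$ and the two values of $g_j$ gives $4ne^{-0.09k}\le\delta$.
\end{proof}

\begin{lemma}\label{lem:sp}
$\RQ$ is SP in expectation.
\end{lemma}
\begin{proof}
Fix the reports of the others. The set from which $i$ picks her fallback good and the set $M_i$ do not depend on her report. Neither does admissibility for $i$, since Definition~\ref{def:adm} quantifies over all her reports.

Let $a_i$, $F_i$ and $W_i$ refer to her true valuation $v_i$, and consider any report. Her fallback good is truly worth at most $a_i$, so her bundle is worth at most $\max\{a_i,v_i(R_i)\}$. Given a request $(s,T)$, her kept samples form an event of probability $1/2$. Her conditional expected value is therefore at most $F_i(s,T)$. Given a pool $P$, her plan satisfies \eqref{eq:budget}, so her conditional expected value is at most $W_i(P)$. Finally, her kept offers form a set of admissible offers of probability $3/4$.

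Her expected value is thus at most the largest mean of $W_i(P)$ over such a set. The true report attains every one of these bounds.
\end{proof}

\section{The Approximation Ratio}

If there were only one level, an agent could spend her budget on a very valuable request of small probability, and fill the remaining probability with nearly worthless requests. The levels prevent this. Moving a request up one level halves its sampling rate but reduces its cost by slightly more than half.

\begin{lemma}\label{lem:plan}
Every request in the support of an optimal plan for $P$ satisfies $F_i(s,T)\ge W_i(P)/(2h+3)$.
\end{lemma}
\begin{proof}
By linear programming duality, there are a number $\lambda$ and prices $p_g\ge0$ such that $W_i(P)=\lambda+p(M)/i$ and
\begin{equation}\label{eq:dual}
F_i(s,T)\le\lambda+w_s\,p(T)\qquad\text{for every request }(s,T).
\end{equation}
The empty request gives $\lambda\ge0$. By complementary slackness, \eqref{eq:dual} is tight on the support of the plan, and $\E[w_sp(T)]=p(M)/i$. In particular, every request in the support is worth at least $\lambda$. It remains to show $W_i(P)\le(2h+3)\lambda$.

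Let $(s,T)$ be in the support with $s<h$, and put $c=w_sp(T)$. A sample $T(y_s)$ can be split at random into two sets, each distributed as $T(y_{s+1})$. Since $v_i$ and $\up$ are subadditive, $F_i(s,T)\le2F_i(s+1,T)$. Applying \eqref{eq:dual} to $(s+1,T)$ yields
\[
\lambda+c=F_i(s,T)\le2\lambda+2w_{s+1}p(T)=2\lambda+\frac{h}{h+1}\,c ,
\]
so $c\le(h+1)\lambda$. A request at level $h$ has $w_hp(T)\le p(M)/(2i)$ by \eqref{eq:cost}. Therefore
\[
\frac{p(M)}{i}=\E[w_sp(T)]\le(h+1)\lambda+\frac{p(M)}{2i}.
\]
This gives $p(M)/i\le2(h+1)\lambda$, as required.
\end{proof}

\begin{lemma}\label{lem:ratio}
In every outcome of $\RQ$, agent $i$ has value $\Omega(\MMS_i/(kLh))$.
\end{lemma}
\begin{proof}
The agent always has value at least $a_i$. We may thus assume $a_i<\rho\MMS_i/64$.

We first show that kept offers are good. By Lemma~\ref{lem:pick}(c), $M_i$ contains disjoint sets $B_1,\dots,B_r$ with $r=\lceil i/2\rceil$, each worth at least $\MMS_i/2$. Lemma~\ref{lem:sample}(a) gives $\E\,v_i(B_\ell(\rho))\ge\rho\MMS_i/2$. Put $z=\rho\MMS_i/10$. If $\Pr[v_i(B_\ell(\rho))\le z]$ were at least $0.01$, Lemma~\ref{lem:sample}(b) would bound the same expectation by $2z+16a_i<0.45\rho\MMS_i$. So this probability is less than $0.01$.

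By monotonicity and Markov's inequality, with probability at least $0.98$ the pool $P$ of an offer satisfies $v_i(B_\ell\cap P)>z$ for at least $r/2$ indices $\ell$. For such a pool, consider the plan that makes each request $(0,B_\ell\cap P)$ with probability $1/i$, and an empty request otherwise. It satisfies \eqref{eq:budget}, and Lemma~\ref{lem:sample}(a) shows that
\begin{equation}\label{eq:W}
W_i(P)\ge\frac1i\cdot\frac r2\cdot\frac zL\ge\frac{\rho\MMS_i}{40L}.
\end{equation}
By Lemma~\ref{lem:adm}, the admissible offers satisfying \eqref{eq:W} have probability at least $0.98-\delta>3/4$. Hence every kept offer satisfies \eqref{eq:W}.

Next we show that kept samples are good. Fix a request $(s,T)$, and let $u\ge a_i$ be the least value of $\max\{a_i,v_i(R)\}$ over its kept samples. Every declined sample is worth at most $u$, so $\Pr[v_i(T(y_s))\le u]\ge1/2$. Lemma~\ref{lem:sample}(b) gives
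\[
F_i(s,T)\le2\big(a_i+\E\,v_i(T(y_s))\big)\le2(2u+5a_i)\le14u .
\]
Combining this with Lemma~\ref{lem:plan} and \eqref{eq:W}, every kept trial gives the agent at least $\rho\MMS_i/(560L(2h+3))$.
\end{proof}

\section{Implementing the Lotteries}

It remains to justify Phase 4.

\begin{lemma}\label{lem:joint}
There is a distribution over tuples $(R_1,\dots,R_n)$ of pairwise disjoint sets under which each $R_i$ is distributed as the sample in $D_i$.
\end{lemma}

We do not construct this distribution directly. We analyse an experiment that gives each agent many trials, and use it to rule out a separating hyperplane.

\paragraph{The experiment.}
Draw densities $x_1,\dots,x_k$ independently and uniformly from $\{\rho,2\rho\}$. Place each good independently into at most one of the pools $P_1,\dots,P_k$, choosing $P_\ell$ with probability $x_\ell$. This is possible because $\sum_\ell x_\ell\le1/2$. For every pool, each agent independently draws a request from her plan for that pool.

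Give each good $g$ a circle of circumference $1$. For each request $(s,T)$ with $g\in T$, lay an arc of length $y_s$ on this circle, placing the arcs end to end. Call $g$ \emph{overloaded} if their total length exceeds $1$. Choose a uniform point on each circle, independently. The sample of a request consists of the goods whose point lies in that request's arc.

Given all pools and requests, the sample of $(s,T)$ is distributed as $T(y_s)$. So every agent $i$ has $k$ trials, each with distribution $\nu_i$. Given the offers, what happens in different pools is independent. If no good is overloaded, all samples are pairwise disjoint. Call an agent \emph{rich} if at least $k/100$ of her trials are kept.

\begin{lemma}\label{lem:cond}
Condition on any kept value of the $\ell$-th trial of agent $i$. With probability at least $1-\delta$, no good is overloaded and every agent $j\ne i$ is rich.
\end{lemma}
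\begin{proof}
If $L=n$, no good is ever overloaded. Otherwise, condition also on all offers. The remaining requests are still independent draws from the plans, because the distribution of $i$'s sample depends only on her own request. Fix a good $g$ in some pool. It is overloaded only if the sum of $2^{-s}\mathbf 1[g\in T]$ over the other agents' requests in that pool exceeds $L-1$. The terms are independent and lie in $[0,1]$. By \eqref{eq:cost} and \eqref{eq:budget}, their total mean is at most $e\sum_j1/j\le(L-1)/6$. Chernoff's bound and a union bound show that some good is overloaded with probability at most $m2^{-(L-1)}\le\delta/2$.

Now return to the original conditioning and fix $j\neq i$. Let $\tau$ be the least value of $W_j$ among her kept offers of density $\rho$. These offers have probability at least $3/4-1/2$, so $\Pr[W_j(M(\rho))\ge\tau]\ge1/2$. By the tie-breaking rule, she keeps every admissible offer of density $2\rho$ with $W_j\ge\tau$. Since $P_\ell$ is admissible for $i$,
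\[
\Pr\big[W_j((M\setminus P_\ell)(2\rho))\ge\tau\big]\ge1/8 .
\]

Under the conditioning, the densities $x_{\ell'}$ with $\ell'\ne\ell$ remain independent and uniform. Each good outside $P_\ell$ enters $P_{\ell'}$ with probability $x_{\ell'}/(1-x_\ell)$, which lies between $x_{\ell'}$ and $1/2$. Consider two events for each $\ell'\ne\ell$:
\begin{itemize}
\item $x_{\ell'}=2\rho$ and $W_j(P_{\ell'})\ge\tau$. This has probability at least $1/16$.
\item $P_{\ell'}$ is inadmissible for $j$. This has probability at most $\delta$, by Lemma~\ref{lem:adm}.
\end{itemize}
Both events are increasing in $P_{\ell'}$. The product inequality of Lemma~\ref{lem:bins}(a) survives averaging over the independent densities, so Hoeffding's bound applies. Except with probability $e^{-\Omega(k)}$, the first event occurs at least $0.05k$ times and the second at most $0.01k$ times. In that case $j$ keeps at least $0.04k$ of these offers.

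Given the offers, her samples in these pools are kept independently with probability $1/2$. She is therefore rich except with probability $e^{-\Omega(k)}$. The sum over $j$ is at most $\delta/2$.
\end{proof}

\begin{lemma}\label{lem:second}
Let $A$ be a set of trials of agent $i$ with $\nu_i(A)=b$, and let $X$ be the number of her trials that lie in $A$. Then $\E X^2\le2kb+k^2b^2$.
\end{lemma}
\begin{proof}
Let $\phi_x(P)$ be the probability that a trial with density $x$ and pool $P$ lies in $A$, and let $b_x=\E\,\phi_x(M(x))$. Two of her trials are independent given their densities and pools. Since $2\rho/(1-2\rho)\le1/k$, Lemma~\ref{lem:bins}(b) shows that, given their densities $x,x'$, both lie in $A$ with probability at most $b_xb_{x'}+\sqrt{b_xb_{x'}}/k$. Averaging over the independent densities gives at most $b^2+b/k$. Summing over ordered pairs and adding the diagonal term $kb$ proves the claim.
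\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:joint}]
The tuples of marginals that can be achieved form a polytope. If the desired tuple lies outside it, there are functions $f_i:2^M\to\mathbb{R}$ such that
\begin{equation}\label{eq:sep}
\sum_if_i(R_i)<\sum_i\E_{D_i}f_i\qquad\text{for all pairwise disjoint }R_1,\dots,R_n .
\end{equation}
Here $f_i$ is applied to a trial through its sample. We contradict \eqref{eq:sep} by constructing random disjoint sets for which each $f_i(R_i)$ stochastically dominates $f_i$ under $D_i$.

Let $H_i$ be a set of kept trials with $D_i(H_i)=1-\beta$, on which $f_i$ is at least as large as on any other kept trial. Run the experiment. It \emph{succeeds} if no good is overloaded and every agent is rich or has a trial in her set $H_i$. On success, let $R_i$ be the sample of a kept trial of $i$ with the largest value of $f_i$. These sets are pairwise disjoint.

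\emph{Upper tail.} Let $A\subseteq H_i$ and $w=D_i(A)>0$, so that $b=\nu_i(A)=3w/8$. Let $X$ count the trials of $i$ in $A$. Let $Y=X$ if no good is overloaded and all other agents are rich, and $Y=0$ otherwise. Lemma~\ref{lem:cond} gives $\E Y\ge(1-\delta)kb$. By Cauchy--Schwarz and Lemma~\ref{lem:second},
\[
\Pr[Y\ge1]\ge\frac{(\E Y)^2}{\E X^2}\ge\frac{(1-2\delta)\,kb}{2+kb}\ge w .
\]
The last step is equivalent to $\frac{3k}{8}(1-2\delta-w)\ge2$. This holds because $1-2\delta-w\ge\beta/2$ and $k\ge11/\beta$. When $Y\ge1$, the experiment succeeds and $i$ has a trial in $A$. Hence
\begin{equation}\label{eq:top}
\Pr[\text{success, and $i$ has a trial in }A]\ge D_i(A).
\end{equation}
Taking $A=H_i$ shows that the experiment succeeds with probability at least $1/2$.

\emph{Lower tail.} Let $B$ be a set of kept trials disjoint from $H_i$, and let $b=\nu_i(B)\le D_i(B)\le\beta$. Suppose the experiment succeeds and all kept trials of $i$ lie in $B$. Then she has no trial in $H_i$, so she is rich, and at least $k/100$ of her trials lie in $B$. Markov's inequality and Lemma~\ref{lem:second} give
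\begin{equation}\label{eq:bottom}
\Pr[\text{all kept trials of $i$ lie in }B\mid\text{success}]\le2\cdot10^4\,b\Big(\frac2k+b\Big)\le D_i(B).
\end{equation}

Now condition on success and fix a number $t$. If every kept trial with $f_i\ge t$ lies in $H_i$, apply \eqref{eq:top} to the set of these trials. Otherwise the kept trials with $f_i<t$ all lie outside $H_i$, and we apply \eqref{eq:bottom} to them. In both cases,
\[
\Pr[f_i(R_i)\ge t\mid\text{success}]\ge\Pr_{D_i}[f_i\ge t].
\]
Thus $\E[f_i(R_i)\mid\text{success}]\ge\E_{D_i}f_i$ for every $i$, which contradicts \eqref{eq:sep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:adm} and~\ref{lem:joint}, $\RQ$ is well defined at every profile. The fallback goods are distinct, the sets $R_i\subseteq M_i$ are disjoint, and $M_i$ contains no other agent's fallback good. So the output is an allocation. The algorithm is SP in expectation by Lemma~\ref{lem:sp}. Its guarantee follows from Lemma~\ref{lem:ratio}, since $k,h=O(\log n)$ and $L=O(\min\{n,\log m\})$.
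\end{proof}

\section{Conclusion}

We have shown that strategyproofness in expectation is compatible with a polylogarithmic MMS guarantee in every outcome for all monotone subadditive valuations. The proofs of strategyproofness and implementability use only monotonicity, so they may be useful for other classes and other benchmarks.

The main remaining question is whether a constant guarantee is possible, at least for XOS valuations. A first step would be to remove the dependence on $m$, which enters only through the union bound over goods in Lemma~\ref{lem:cond}. It would also be interesting to allocate all goods, or to obtain an efficient algorithm under demand queries.

\begin{thebibliography}{99}\small

\bibitem[Amanatidis et~al.(2017)]{ABCM17}
G.~Amanatidis, G.~Birmpas, G.~Christodoulou, and E.~Markakis. Truthful allocation mechanisms without payments: Characterization and implications on fairness. In \emph{EC}, 2017.

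\bibitem[Aziz et~al.(2019)]{ALW19}
H.~Aziz, B.~Li, and X.~Wu. Strategyproof and approximately maxmin fair share allocation of chores. In \emph{IJCAI}, 2019.

\bibitem[Babaioff et~al.(2021)]{BEF21}
M.~Babaioff, T.~Ezra, and U.~Feige. Fair and truthful mechanisms for dichotomous valuations. In \emph{AAAI}, 2021.

\bibitem[Babaioff et~al.(2022)]{BEF22}
M.~Babaioff, T.~Ezra, and U.~Feige. On best-of-both-worlds fair-share allocations. In \emph{WINE}, 2022.

\bibitem[Babaioff et~al.(2026)]{BFM26}
M.~Babaioff, U.~Feige, and N.~Manaker Morag. Truthful-in-expectation mechanisms for MMS approximation. In \emph{FOCS}, 2026. arXiv:2604.27211.

\bibitem[Babaioff and Frosh(2026)]{BF26}
M.~Babaioff and G.~Frosh. On the limitations of truthful maximin share approximation. arXiv:2611.41740, 2026.

\bibitem[Bu and Tao(2025)]{BT25}
X.~Bu and B.~Tao. Truthful and almost envy-free mechanism of allocating indivisible goods: The power of randomness. In \emph{FOCS}, 2025.

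\bibitem[Budish(2011)]{Bud11}
E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem[Carr and Vempala(2002)]{CV02}
R.~Carr and S.~Vempala. Randomized metarounding. \emph{Random Structures \& Algorithms}, 20(3):343--352, 2002.

\bibitem[Dobzinski et~al.(2010)]{DFK10}
S.~Dobzinski, H.~Fu, and R.~Kleinberg. Truthfulness via proxies. Preprint, 2010.

\bibitem[Dubhashi and Ranjan(1998)]{DR98}
D.~Dubhashi and D.~Ranjan. Balls and bins: A study in negative dependence. \emph{Random Structures \& Algorithms}, 13(2):99--124, 1998.

\bibitem[Feige(2025)]{Fei25}
U.~Feige. From multi-allocations to allocations, with subadditive valuations. Preprint, 2025.

\bibitem[Feige(2026)]{Fei26}
U.~Feige. On best of both worlds allocations with subadditive valuations. arXiv:2609.33588, 2026.

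\bibitem[Ghodsi et~al.(2018)]{GHSSY18}
M.~Ghodsi, M.~HajiAghayi, M.~Seddighin, S.~Seddighin, and H.~Yami. Fair allocation of indivisible goods: Improvements and generalizations. In \emph{EC}, 2018.

\bibitem[Lavi and Swamy(2011)]{LS11}
R.~Lavi and C.~Swamy. Truthful and near-optimal mechanism design via linear programming. \emph{Journal of the ACM}, 58(6), 2011.

\bibitem[Li and Sun(2026)]{LS26}
B.~Li and A.~Sun. Toward constant-factor maximin share guarantees for subadditive valuations. arXiv:2611.05073, 2026.

\bibitem[Lin et~al.(2026)]{LTWZ26}
Z.~Lin, B.~Tao, X.~Wu, and Y.~Zhang. Truthful-in-expectation MMS allocations for chores. arXiv:2609.35280, 2026.

\bibitem[Ma et~al.(2026)]{MTW26}
M.~Ma, B.~Tao, and F.~Wang. Truthful-in-expectation mechanism with constant maximin-share guarantee. arXiv:2609.35670, 2026.

\bibitem[Schechtman(2003)]{Sch03}
G.~Schechtman. Concentration, results and applications. In \emph{Handbook of the Geometry of Banach Spaces}, volume~2. North-Holland, 2003.

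\bibitem[Seddighin and Seddighin(2025)]{SS25}
M.~Seddighin and S.~Seddighin. Beating the logarithmic barrier for the subadditive maximin share problem. Preprint, 2025.

\bibitem[Talagrand(1995)]{Tal95}
M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publications Math\'ematiques de l'IH\'ES}, 81:73--205, 1995.

\end{thebibliography}

\end{document}
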